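\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\Spread}{\textnormal{\texttt{Spread}}}
\newcommand{\Anchored}{\textnormal{\texttt{Anchored}}}

\title{Fully Dynamic $k$-Center Clustering with Constant Recourse\\
and $\tilde O(k)$ Update Time: Ratio $3.51$, but Not $2+\epsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{metric $k$-center} under point insertions and deletions, and ask how small the approximation ratio can be when the update time and the recourse are both near-optimal. Bhattacharya et al.~[ICML'25] achieved ratio $20$ with $\tilde O(k)$ update time and $O(1)$ recourse, both expected and amortized, against an oblivious adversary. We achieve ratio $3.51$ in the same setting. We also prove that the ideal ratio of $2+\epsilon$ is \emph{unattainable}: any ratio below $2.56$ requires $\Omega(k)$ recourse or $\Omega(n/k^2)$ update time. Our algorithm keeps its guarantee when the optimum may use centers outside the input, and for this benchmark the lower bound rises to $3.23$. The obstacle lies in the combination of the two requirements. Ratio $2+\epsilon$ was known with $\tilde O(k)$ update time alone, and we obtain it with $O(1)$ recourse alone.
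\end{abstract}

\section{Introduction}\label{sec:intro}

A basic way to summarize a dataset is to choose a few representatives so that every data point is close to one of them. The \emph{$k$-center} problem formalizes this goal. Given a set $V$ of points in a metric space, it asks for a set $S\subseteq V$ of at most $k$ \emph{centers} minimizing $\cl(S,V):=\max_{x\in V}d(x,S)$.

\textbf{The dynamic setting:}
When points enter and leave $V$ one at a time, an algorithm has to keep $S$ up to date. It is judged by its \emph{approximation ratio}, by its \emph{update time}, and by its \emph{recourse}, which is the number of points that it adds to or removes from $S$ per update.

\textbf{The state-of-the-art for dynamic $k$-center:}
Statically, ratio $2$ is achievable \cite{Gon85,HS86} and anything smaller is NP-hard \cite{HN79}. Bateni et al.~\cite{BEF23} maintain a $(2+\epsilon)$-approximation in $\tilde O(k/\epsilon)$ update time and show that $\Omega(k)$ time is necessary.\footnote{Throughout, $\tilde O(\cdot)$ suppresses factors polylogarithmic in the number of points $n$ and the aspect ratio $\Delta$.} Their solution can change entirely in one update. Constant recourse was first obtained by {\L}\k{a}cki et al.~\cite{LHG24}, and Forster and Skarlatos \cite{FS25} gave a $50$-approximation with one swap per update. Both take time polynomial in $n$.

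Bhattacharya, Costa, Farokhnejad, Lattanzi and Parotsidis \cite{BCFLP25} were the first to obtain a constant ratio, constant recourse and $\tilde O(k)$ update time together. Their ratio is $20$, or $8$ if $\tilde O(n)$ update time is allowed. Grilnberger and Skarlatos \cite{GS26} later obtained worst-case bounds against an adaptive adversary, by composing an $8$-approximate sparsifier with a variant of \cite{FS25}. To our knowledge, $20$ and $8$ remain the smallest published ratios in their respective settings. The gap to the static ratio raises the following question.
\begin{center}
\fbox{\parbox{0.85\linewidth}{\centering\textbf{Q: How close to $2$ can the approximation ratio be, given $\tilde O(k)$ update time and $O(1)$ recourse?}}}
\end{center}

\textbf{Our contribution:}
We show that one can get much closer to $2$ than was known, but not arbitrarily close.

\begin{theorem}[informal]
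Dynamic $k$-center admits a $3.51$-approximation with $O((k+\log n)\log n\log\Delta)$ update time and $O(1)$ recourse. It admits no $2.56$-approximation with $\mathrm{poly}(k,\log n,\log \Delta)$ update time and $o(k)$ recourse.
\end{theorem}

As in \cite{BCFLP25}, our time and recourse bounds are expected and amortized, and the adversary is oblivious. Our approximation guarantee holds with probability $1$. The constant in our recourse bound is larger than theirs. Table~\ref{tab:summary} in Appendix~\ref{app:table} compares the results.

\textbf{Related work:}
Charikar et al.~\cite{CCFM97} studied $k$-center under insertions, and Chan et al.~\cite{CGS18} gave a fully dynamic $(2+\epsilon)$-approximation with $\tilde O(k^2/\epsilon)$ update time. The study of recourse in clustering goes back to \cite{LV17}. For $k$-median it was developed in \cite{FLNS21,BCG24,BCF25,Fan26}. Buchbinder et al.~\cite{BLY25} compare the recourse to that of an offline optimum.

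\subsection{Technical Overview}

\textbf{Obtaining good recourse:}
We start from a natural local search, which repeatedly trades one of the two closest centers for the point farthest from all centers. A local optimum carries the same certificate as the greedy algorithm of \cite{Gon85}, namely $k+1$ mutually distant points. The obvious potential argument loses a factor of $\log\Delta$ in the recourse. We avoid this loss by choosing carefully \emph{which} of the two centers to give up.

\begin{theorem}\label{thm:spread}
For every $\epsilon\in(0,1/2]$, a deterministic algorithm maintains a $(2+\epsilon)$-approximation for dynamic $k$-center with $O(\epsilon^{-1}\log\epsilon^{-1})$ amortized recourse and $O(\epsilon^{-1}\log\epsilon^{-1}\cdot n\log k)$ amortized update time.
\end{theorem}

\textbf{Obtaining good update time:}
The algorithms of \cite{BCFLP25,GS26} gain speed by running on a sparsifier. The sparsifier may itself have error $2\cdot\Opt_k$, in which case this approach gives nothing below $4$, even with Theorem~\ref{thm:spread}.

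We instead use the data structure of \cite{BEF23} to maintain three nets $U,W,M$ of the \emph{whole} input. They have size $O(k)$ and radii $a<\mu<\lambda$, where $a$ is at most about $2\cdot\Opt_k$. If $|M|\le k$, then $M$ is a solution with ratio about $2\lambda/a$. If $|M|>k$, we try to drop points of $M$ while still covering $W$ within distance $\lambda$. When this fails, $W$ has $k+g$ points for some $g\ge1$, and all but $O(g)$ of them are matched to points of $M$ by an \emph{induced} matching.

For the next $g$ changes, $W$ then certifies that $2\cdot\Opt_k>\mu$. During this time we freeze all but $O(g)$ centers and run a local search with the others. It covers $U$ at small radii and $W$ at large radii, which gives ratios $2(1+a/\mu)$ and $2(1+\mu/\lambda)$. The induced matching lets us move a frozen center to its partner in $W$ without bringing it close to another frozen center.

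The three ratios agree when $\mu/a=\lambda/\mu=\rho$, where $\rho=1.3247\ldots$ is the real root of $\rho^3=\rho+1$. Their common value is $2\rho^2<3.5098$. Below, $\Opt^*_k\le\Opt_k$ is the optimal cost when centers may be placed anywhere in the ground metric space.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1/2]$, there is an algorithm that maintains $S\subseteq V$ with $|S|\le k$ and $\cl(S,V)\le(2\rho^2+\epsilon)\cdot\Opt^*_k(V)$ at all times. Against an oblivious adversary, its expected amortized recourse is $O(\epsilon^{-2}\log\epsilon^{-1})$ and its expected amortized update time is
\[O\big(\epsilon^{-1}(k+\log n)\log n\log\Delta+\epsilon^{-2}\log\epsilon^{-1}\cdot k\log k\big).\]
\end{theorem}

Two ideas in the proof come from earlier work. The persistence of a lower bound for $k+g$ centers over $g$ updates is the Lazy-Updates Lemma of \cite{BCG24}. Periods whose length is matched to the number of centers that may change appear in \cite{FLNS21,BCF25}.

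\textbf{The lower bound:}
A fast algorithm cannot check that a new point covers all of a huge old cluster, so it must keep a center inside that cluster. We make this argument with a planted point, as in the query lower bound of \cite{BEF23}. We then arrange the new points in a grid, so that $O(1)$ further updates force almost all centers out of the old clusters.

\begin{theorem}\label{thm:lower}
Let $k\ge10$ and $n\ge k^3$. Consider a randomized algorithm that maintains $S\subseteq V$ with $|S|\le k$. Suppose that one of the following two guarantees holds with probability at least $9/10$ after each update of each fixed sequence:
\begin{enumerate}
\item[(I)] $\cl(S,V)\le\alpha\cdot\Opt_k(V)$, where $\alpha<(1+\sqrt{17})/2=2.561\ldots$;
\item[(II)] $\cl(S,V)\le\alpha\cdot\Opt^*_k(V)$, where $\alpha<1+\sqrt5=3.236\ldots$.
\end{enumerate}
Then on some sequence with $\Delta=O(1)$, the algorithm has expected amortized recourse $\Omega(k)$ or expected amortized update time $\Omega(n/k^2)$.
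\end{theorem}

\subsection{Preliminaries and Notations}

The input $V$ is an initially empty subset of a ground metric space $(\mathcal V,d)$, and always $|V|\le n$. As in \cite{BEF23}, an algorithm sees the metric through unit-cost distance queries between points that have been inserted so far. Distinct input points have distance in a known range $[d_{\min},d_{\max}]$, and $\Delta:=d_{\max}/d_{\min}\ge2$. We assume $k\ge2$, since any single point is a $2$-approximation for $k=1$. We write $\oplus$ for symmetric difference and set $L:=\epsilon^{-1}\log\epsilon^{-1}$.

Let $\Opt_k(V)$ and $\Opt_k^*(V)$ be the infimum of $\cl(S,V)$ over sets $S$ of at most $k$ points from $V$ and from $\mathcal V$, respectively.

\begin{definition}[Separation]
Let $\sep(Y)$ be the least distance between two distinct points of $Y$, or $\infty$ if $|Y|\le1$. Let $D_k(V)$ be the maximum of $\sep(Y)$ over all $Y\subseteq V$ with $|Y|=k+1$, or $0$ if $|V|\le k$.
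\end{definition}

\begin{definition}[Net]
An \emph{$r$-net} of $V$ is a set $N\subseteq V$ with $\sep(N)>r$ and $\cl(N,V)\le r$.
\end{definition}

Among any $k+1$ points, two share a nearest center. Hence
\begin{equation}\label{eq:D}
D_k(V)\le2\cdot\Opt^*_k(V)\le2\cdot\Opt_k(V).
\end{equation}
We compare the cost of both of our algorithms to $D_k(V)$.

\section{Our Low-Recourse Algorithm (Theorem~\ref{thm:spread})}\label{sec:spread}

This section presents the local search, which we call $\Spread$. We analyze it with a warm start, which Section~\ref{sec:fast} will need.

\begin{lemma}\label{lem:spread}
Let $X$ be a dynamic point set with $|X|>k$ at all times. Suppose that we are initially given a partition of $X$ into at most $k+m_0$ parts of diameter at most $\delta$, and a set $S\subseteq X$ of $k$ points with $\sep(S)\ge2\delta/\epsilon$. Then $\Spread$ maintains $S\subseteq X$ with $|S|=k$ and $\cl(S,X)\le(1+\epsilon)D_k(X)$. Over its initialization and any $T$ updates, it makes $O((m_0+T)L)$ changes to $S$.
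\end{lemma}

\subsection{Our Algorithm: $\Spread$}

Call $S$ \emph{stable} if $\cl(S,X)\le(1+\epsilon)\sep(S)$. We begin with $X$ restricted to the $k$ parts that meet $S$, so that $S$ is stable. The initialization inserts the other parts one at a time. An \emph{operation} is such an insertion or an update to $X$. After each operation we do the following.
\begin{enumerate}
\item If a center was deleted, add to $S$ the point of $X$ farthest from $S$.
\item While $S$ is not stable, take a point $x$ farthest from $S$ and a closest pair $z,z'\in S$, and replace one of $z,z'$ by $x$. This is a \emph{swap} of \emph{value} $d(z,z')$.
\end{enumerate}

\textbf{The eviction rule:}
Let $K:=8/\epsilon$. We group the operations into \emph{stages}. A stage that starts with $\sep(S)=\beta$ ends with the first operation after which the stable solution has $\sep(S)\notin[\beta/K,K\beta]$. A center is \emph{old} if it has been in $S$ continuously since the stage started. All centers are unmarked when a stage starts.
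\begin{itemize}
\item If $z$ and $z'$ are not both old, evict the one that entered $S$ last.
\item If both are old and neither is marked, \emph{mark the pair} (that is, mark both) and evict either.
\item If both are old and at least one is marked, evict a marked one.
\end{itemize}

\subsection{Analysis of Our Algorithm}

\textbf{Approximation ratio:}
If $S$ is stable and $x$ is farthest from $S$, then $\sep(S\cup\{x\})\ge\cl(S,X)/(1+\epsilon)$. Thus $\cl(S,X)\le(1+\epsilon)D_k(X)$.

\textbf{Recourse:}
A swap never decreases $\sep(S)$. In particular, $\delta\le\sep(S)$ throughout the initialization. A stable $S$ partitions $X$ into $k$ clusters of diameter at most $4\,\sep(S)$.

\begin{claim}\label{cl:op}
If $\sep(S)=\sigma$ before an operation, then all swaps of that operation have value at least $\sigma$, and at most one has value at least $K\sigma$.
\end{claim}
\begin{proof}
If Step 1 adds a point at distance less than $\sigma$ from $S$, then this distance becomes $\sep(S)$ and bounds $\cl(S,X)$, so no swap follows. Otherwise $\sep(S)$ remains at least $\sigma$.

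After the operation, $X$ can be partitioned into at most $k+1$ sets of diameter at most $4\sigma$. In a swap of value $s\ge K\sigma$, the $k+1$ points of $S\cup\{x\}$ lie in different sets, so they meet all of them. The evicted center is at distance $s$ from a remaining one. After the swap we therefore have $\cl(S,X)\le s+4\sigma\le(1+\epsilon)s$, and $S$ is stable.
\end{proof}

We view the centers as occupying $k$ \emph{seats}. A swap reuses the seat of the evicted center. Deleting a center destroys its seat, and Step 1 creates a new one.

\begin{claim}\label{cl:seats}
Within a stage, the following hold.
\begin{enumerate}
\item[(a)] The values of successive swaps in one seat grow by a factor larger than $1+\epsilon$.
\item[(b)] Fix a moment at which $\sep(S)=s$. Suppose that $y,y'$ are later centers simultaneously, that $d(y,y')\le(1+\epsilon)s$, and that $y$ entered $S$ after $y'$ and after the fixed moment. Then the seat of $y$ was created after that moment.
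\end{enumerate}
\end{claim}
\begin{proof}
(a) Let $z$ enter in a swap of value $s$. Then $z$ is not old, so it can only be evicted from a pair $\{z,z'\}$ in which $z'$ entered earlier. Hence $d(z,z')>(1+\epsilon)s$.

(b) Take a seat that exists at the fixed moment, and consider its first swap after that moment. The evicted center was present at the moment. So was its partner, which is either old or entered earlier. This swap therefore has value at least $s$, and by (a) so do all later swaps in the seat. Each new occupant of the seat thus enters at distance more than $(1+\epsilon)s$ from $S$, so it cannot be $y$.
\end{proof}

\begin{claim}\label{cl:marks}
Consider a stage with $m$ operations. Suppose that the points present at some time in the stage can be partitioned into at most $k+m'$ sets of diameter at most $\delta'$. Then the stage marks at most $m+m'+1$ pairs whose distance is at least $2\delta'/\epsilon$.
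\end{claim}
\begin{proof}
Let $P_1,\dots,P_t$ be these pairs in order of marking, and let $s_1,\dots,s_t>\delta'$ be their distances. The pairs are disjoint. All their points were centers when $P_1$ was marked, so they lie in $2t$ different sets.

Consider the time at which $P_t$ is marked. The $k$ centers lie in different sets, so at most $m'$ sets contain no center. For all but $m'$ of the indices $j<t$, the two sets of $P_j$ therefore contain centers $y,y'$, and $d(y,y')\le s_j+2\delta'\le(1+\epsilon)s_j$. When $P_j$ was marked, its points were the only centers in these two sets, and one of them was then evicted. So the later of $y,y'$ entered after $P_j$ was marked. By Claim~\ref{cl:seats}(b), its seat was created during the stage. Different indices $j$ give different seats, and the stage creates at most $m$ seats.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let stage $i$ start with $\sep(S)=\beta_i$, contain $m_i\ge1$ operations and mark $t_i$ pairs. These pairs consist of old centers, so their distances are at least $\beta_i$. We show that $t_i\le m_{i-1}+2m_i+1$.
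\begin{itemize}
\item If $i=1$, apply Claim~\ref{cl:marks} to the given partition together with the inserted points, with $\delta'=\delta$.
\item If $\beta_i>K\beta_{i-1}$, apply it to the clusters at the start of stage $i-1$ together with the parts and points inserted since. Here $\delta'=4\beta_{i-1}$, so $2\delta'/\epsilon=K\beta_{i-1}$.
\item If $\beta_i<\beta_{i-1}/K$, apply it in the same way to the clusters at the start of stage $i$. At most $2m_i+1$ marked pairs have distance at least $K\beta_i$. Every other marked pair consists of two centers that are closer than $\beta_{i-1}$ and are present at the end of stage $i-1$. By Claim~\ref{cl:seats}(b), one of them has a seat created in stage $i-1$. So there are at most $m_{i-1}$ such pairs.
\end{itemize}
A seat used by a swap in stage $i$ was either created in that stage or held a marked center. There are at most $m_i+2t_i$ such seats. By Claim~\ref{cl:op}, all but $m_i$ swaps of the stage have value in $[\beta_i/K,K^2\beta_i]$. By Claim~\ref{cl:seats}(a), each seat hosts $O(L)$ of those. Summing over the stages completes the proof.
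\end{proof}

\textbf{Update time:}
For each point of $X$, we keep its distances to $S$ in a balanced search tree. Handling an update, changing a center, and finding a farthest point or a closest pair each take $O(|X|\log k)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Output $V$ whenever $|V|\le k$. Each time $|V|$ grows to $k+1$, start $\Spread$ from the previous output, with singleton parts, $\delta=0$ and $m_0=1$. Now apply Lemma~\ref{lem:spread} and \eqref{eq:D}, and rescale $\epsilon$.
\end{proof}

\section{Improving the Update Time (Theorem~\ref{thm:main})}\label{sec:fast}

Section~\ref{sec:nets} reduces the input to three small nets. Section~\ref{sec:proofmain} derives Theorem~\ref{thm:main} from a deterministic lemma about these nets, and the remaining subsections prove that lemma. We write $D:=D_k(V)$ and repeatedly use the identity $1+1/\rho=\rho^2$.

\subsection{Dynamic Nets}\label{sec:nets}

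Give each inserted point an independent random rank. Let $N_r$ be the $r$-net obtained by scanning $V$ in order of rank and keeping each point that is farther than $r$ from all points kept so far. This is the random greedy maximal independent set of the graph that joins points at distance at most $r$. We use two known facts.

\begin{lemma}\label{lem:known}
Fix a radius $r$, an integer $h$ and an update sequence.
\begin{enumerate}
\item[(a)] \textnormal{(\cite{BEF23}; see \cite[Section 4]{BEJM21}.)} The first $\min\{h,|N_r|\}$ points of $N_r$ can be maintained in $O(h\log n+\log^2n)$ expected amortized update time.
\item[(b)] \textnormal{(\cite[Theorem 1]{CHK16}.)} Each update changes $O(1)$ points of $N_r$ in expectation.
\end{enumerate}
\end{lemma}

The \emph{scales} are the numbers $(1+\epsilon)^id_{\min}/2$ for $i\ge0$, up to the first one that is at least $d_{\max}$. For every scale $a$, we apply Lemma~\ref{lem:known}(a) with $h=3k+1$ to the radii $a$, $\rho a$ and $\rho^2a$. A scale \emph{fits} if its three nets have at most $3k$ points each, in which case we know them entirely. The largest scale always fits.

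Divide the updates into \emph{epochs} of $k$ updates. During the first epoch we output $V$. After the first update of each later epoch, we set $a$ to the least scale with $|N_a|\le2k$. After every update, including that one, we move $a$ to the next scale for as long as it does not fit. A \emph{round} is a maximal sequence of updates in one epoch that leave $a$ at the same value. Within a round, let
\[\mu:=\rho a,\qquad\lambda:=\rho^2a,\qquad U:=N_a,\qquad W:=N_\mu,\qquad M:=N_\lambda.\]
An \emph{event} is an insertion into or a deletion from one of $U,W,M$, caused by an update of the round other than its first.

\begin{lemma}\label{lem:rounds}
If $|V|>k$ then $D\ge a/(1+\epsilon)$, and if $|V|\le k$ then $M=V$. Each epoch has $O(1/\epsilon)$ rounds and, in expectation, $O(k/\epsilon)$ events.
\end{lemma}
\begin{proof}
If $a$ is the least scale, then $\lambda<d_{\min}$ and the first statement is immediate. Otherwise, at some time in this epoch, a net of radius at least $a/(1+\epsilon)$ had more than $2k$ points. More than $k$ of them are still in $V$, which proves the first statement.

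Let $V'$ be the input after the first update of the epoch, let $a'$ be the initial choice of $a$, and let $D':=D_{2k}(V')$. If $|V'|\le2k$, the epoch uses only the least scale. Otherwise $a'\ge D'/2$ by \eqref{eq:D}. Also $a'\le(1+\epsilon)D'$, because a net of $V'$ of radius at least $D'$ has at most $2k$ points. Throughout the epoch, $V$ is covered by $3k$ balls of radius $a'$, so every scale that is at least $2a'$ fits.

Hence all scales used in the epoch lie in $[D'/2,\,2(1+\epsilon)^2D']$. This interval contains $O(1/\epsilon)$ scales and \emph{does not depend on the ranks}. We can therefore bound the number of events by summing Lemma~\ref{lem:known}(b) over all scales in it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{lemma}\label{lem:round}
Given $U,W,M$, a deterministic algorithm maintains $S\subseteq V$ with $|S|\le k$ and $\cl(S,V)\le(1+\epsilon)^2\rho^2D$. In a round with $E$ events, it makes $O((k+E)L)$ changes to $S$ and takes $O((k+E)L\cdot k\log k)$ time.
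\end{lemma}

By \eqref{eq:D}, the resulting cost is at most $2(1+\epsilon)^2\rho^2\cdot\Opt_k^*(V)$. By Lemma~\ref{lem:rounds}, an epoch makes $O(kL/\epsilon)$ changes and takes $O((kL/\epsilon)\cdot k\log k)$ time in expectation. We charge this to the $k$ updates of the preceding epoch. Maintaining the $O(\epsilon^{-1}\log\Delta)$ nets accounts for the other term of the update time. Rescaling $\epsilon$ gives Theorem~\ref{thm:main}.

\subsection{The Algorithm $\Anchored$ (Proof of Lemma~\ref{lem:round})}

\textbf{The cover $C$:}
Throughout the round we maintain a set $C\subseteq M$, initially empty. Each $c\in C$ \emph{owns} one or two points of $W$ within distance $\lambda$ of it, and no point has two owners. A point that leaves $W$ is taken from its owner, who leaves $C$ if it owns nothing else. An owner that leaves $M$ also leaves $C$ and releases its points. After each update, we apply the following rules until neither applies.
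\begin{itemize}
\item If an unowned $w\in W$ is within distance $\lambda$ of some $c\in M\setminus C$, then $c$ joins $C$ and owns $w$.
\item If distinct $c,c'\in C$ own one point each, and the point of $c'$ is within distance $\lambda$ of $c$, then $c$ takes this point and $c'$ leaves $C$.
\end{itemize}

\begin{claim}\label{cl:cover}
After each update, $\cl(C,W)\le\lambda$. The rules are applied $O(k+E)$ times in the round.
\end{claim}
\begin{proof}
An unowned point is within distance $\lambda$ of some $c\in M$, and $c\in C$ by the first rule. For the second statement, consider the number of owned points plus the number of owners of two points. It is $O(k)$, each rule increases it by $1$, and each event decreases it by at most $3$.
\end{proof}

\textbf{Default mode and phases:}
After an update at which no phase is running, there are two cases.
\begin{itemize}
\item If $|C|\le k$, we are in \emph{default mode}. We output a set $S$ with $C\subseteq S\subseteq M$ and $|S|=\min\{k,|M|\}$, changing the previous output as little as possible.
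\item If $|C|>k$, we start a \emph{phase} with parameter $g:=|W|-k$. Note that $1\le g\le2k$.
\end{itemize}
A phase ends with the round, or as soon as an update brings the number of events since its start to $g$ or more. That update is then handled by the two cases above. Thus $|W|>k$ throughout a phase, and so
\begin{equation}\label{eq:mu}
D>\mu\quad\text{during a phase.}
\end{equation}

\textbf{Starting a phase:}
Let $F_0$ be the set of points $f\in W$ that have an owner who owns nothing else, and let $c(f)$ be this owner. The map $c(\cdot)$ stays fixed during the phase. We have $|F_0|\ge2|C|-|W|>k-g$. Since the second rule does not apply,
\begin{equation}\label{eq:induced}
d(f,c(f'))>\lambda\quad\text{for all distinct }f,f'\in F_0.
\end{equation}
If $|F_0|<4g$, set $F:=\emptyset$ and $\theta:=\infty$. Otherwise, remove a closest pair from $F_0$, and do so $2g$ times in total. Let $F$ be the remaining set and $\theta$ the distance of the last pair removed. In both cases $k-5g<|F|<k$. During the phase, $F$ only loses points, and it remains a subset of $W$.

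\begin{claim}\label{cl:theta}
Throughout the phase, $\sep(F)\ge\theta$, and every $Y\subseteq W\setminus F$ with $|Y|=k+1-|F|$ has $\sep(Y)\le\theta$.
\end{claim}
\begin{proof}
Assume $\theta<\infty$. The distances of the removed pairs are nondecreasing, and $\sep(F)\ge\theta$ by construction. At most $k+2g$ points ever belong to $W$ during the phase, so $Y\cup F$ omits fewer than $2g$ of them. It therefore contains a whole removed pair, and this pair lies in $Y$.
\end{proof}

\textbf{The state of a phase:}
The output $S$ consists of one \emph{anchor} for each $f\in F$, together with the occupants of $k-|F|$ \emph{slots}.
\begin{itemize}
\item Each $f\in F$ is either \emph{displaced}, with anchor $c(f)$, or is its own anchor. Initially all are displaced.
\item Each slot has a \emph{label}. An empty slot has label $\mu$, and initially all slots are empty. Let $\sigma$ be the least label.
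\item Each point of $W\setminus F$ is \emph{pending} or \emph{settled}, and initially all are pending. A settled point may have a \emph{guard} in $F$.
\end{itemize}
The \emph{candidates} are the points of $U\cup(W\setminus F)$. For a candidate $x$, define
\[
\capp(x):=\begin{cases}\infty&\text{if $x$ is settled,}\\2\lambda&\text{if $x$ is pending,}\\\lambda&\text{if }x\notin W\setminus F,\end{cases}
\qquad\gain(x):=\min\{\capp(x),d(x,S)\}.
\]

\textit{Events:}
If $f\in F$ leaves $W$, or if $f$ is displaced and $c(f)$ leaves $M$, we remove $f$ from $F$ and replace its anchor by a new empty slot. Then $f$, and the point that it guarded (if any), become pending if they are still in $W$. Every point that enters $W$ is pending. We empty a slot if its occupant stops being a candidate or its cap decreases.

\textit{Repair:}
At the start of the phase, and after processing all events of an update, we repeat the first applicable step below until neither applies.
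\begin{enumerate}
\item \textbf{Swap.} This applies if some candidate $x$ has $\gain(x)>(1+\epsilon)\sigma$. If $\sigma\ge7\mu/\epsilon$, we perform the hand-over described below. Otherwise we take a slot with label $\sigma$, relabel it with $\gain(x)$, and then put $x$ in it, evicting any occupant.
\item \textbf{Settle.} This applies if $\sigma>\lambda$, $\theta>\lambda$ and some point is pending. We empty all slots that hold pending points. Then each pending point $w$ in turn becomes settled. If any displaced point remains, the one nearest to $w$ becomes the guard of $w$ and its own anchor.
\end{enumerate}
A point is displaced only until it becomes a guard, so it guards at most one point.

\textit{Hand-over:}
We discard the anchors and slots, and run $\Spread$ on $X:=U\cup W\cup M$ for the rest of the phase. It starts from the current $S$ and from the partition of $X$ by nearest point of $W$.

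\subsubsection{Approximation Ratio Analysis}

Let $A$ be the set of anchors, and give every anchor the label $\infty$.

\begin{claim}\label{cl:inv}
Until the hand-over, the following hold.
\begin{enumerate}
\item[(a)] Any two anchors are more than $\lambda$ apart.
\item[(b)] Every settled point $w$ has $d(w,F)\ge d(w,A)$.
\item[(c)] The label of an occupant is at most its cap. The distance between two members of $S$ that are not both anchors is at least the smaller of their labels.
\end{enumerate}
\end{claim}
\begin{proof}
(a) For two displaced points this follows from $\sep(M)>\lambda$. If exactly one is displaced, it is \eqref{eq:induced}. If neither is, then a Settle step has occurred, so $\sep(F)\ge\theta>\lambda$.

(b) Let $w$ be settled and $f\in F$ be displaced. Then $f$ was displaced when $w$ last settled. So $w$ has a guard $f'$, which is still an anchor, and
\begin{equation}\label{eq:guard}
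d(w,f)\ge d(w,f').
\end{equation}
All other points of $F$ are anchors themselves.

(c) Events and swaps preserve this by construction. In a Settle step all labels exceed $\lambda$, so the occupants that stay were already settled. By \eqref{eq:guard}, each new anchor is at least as far from such an occupant as an existing anchor is.
\end{proof}

\begin{claim}\label{cl:cert}
Suppose that $s:=\min\{\sigma,\gain(x)\}>\lambda$ for some candidate $x$. Then $\theta\ge s$. If no point is pending, then also $D\ge s$.
\end{claim}
\begin{proof}
All slots are occupied. Let $Y$ consist of $x$ and the occupants. Their caps exceed $\lambda$, so $Y\subseteq W\setminus F$. By Claim~\ref{cl:inv}(c), these $k+1-|F|$ points are at distance at least $s$ from each other and from $A$. Claim~\ref{cl:theta} gives $\sep(F)\ge\theta\ge s$. If all points of $Y$ are settled, then Claim~\ref{cl:inv}(b) gives $\sep(Y\cup F)\ge s$.
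\end{proof}

We now show that $\cl(S,V)\le(1+\epsilon)^2\rho^2D$ after every update. If $|V|\le k$, then we are in default mode and $S=M=V$. So assume $|V|>k$.

\textbf{In default mode:}
If $|M|\le k$, then $S=M$ has cost at most $\lambda=\rho^2a\le(1+\epsilon)\rho^2D$. If $|M|>k$, then $D>\lambda$, and by Claim~\ref{cl:cover} the cost is at most $\lambda+\mu=\rho^2\lambda$.

\textbf{In a phase, before the hand-over:}
Let $\gamma$ be the maximum of $\mu$ and all gains. Since the repair has finished, $\gamma\le(1+\epsilon)\sigma$. We first show that
\begin{equation}\label{eq:low}
(1+\epsilon)D\ge\min\{\gamma,\lambda\}.
\end{equation}
If $\gamma\le(1+\epsilon)\mu$, this follows from \eqref{eq:mu}. Otherwise $\sigma>\mu$, so all slots are occupied. By Claim~\ref{cl:inv}(a) and (c), the set $S$ and a candidate of gain $\gamma$ form $k+1$ points with separation at least $\min\{\gamma,\sigma,\lambda\}$. This proves \eqref{eq:low}.

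\textit{Case 1: $\gamma<\lambda$.}
Every point of $U$ is a candidate with cap at least $\lambda$, so $\cl(S,U)\le\gamma$. Since $a=\mu/\rho\le\gamma/\rho$, we get
\[\cl(S,V)\le\gamma+a\le\rho^2\gamma\le(1+\epsilon)\rho^2D.\]

\textit{Case 2: $\gamma\ge\lambda$.}
Now $\lambda\le(1+\epsilon)D$ by \eqref{eq:low}. Let $r:=\cl(S,W)$. Since $\cl(S,V)\le r+\lambda/\rho$, it suffices to show that $r\le(1+\epsilon)^2D$. This is clear if $r\le(1+\epsilon)\lambda$.

Otherwise, take $w\in W$ with $d(w,S)=r$. Each point of $F$ is within distance $\lambda$ of its anchor, so $w\notin F$. Hence $\gain(w)\ge\min\{2\lambda,r\}>(1+\epsilon)\lambda$, which implies $\sigma>\lambda$. Claim~\ref{cl:cert} gives $\theta>\lambda$. As the Settle step does not apply, no point is pending. So $\gain(w)=r\le(1+\epsilon)\sigma$, and Claim~\ref{cl:cert} gives $D\ge\min\{\sigma,r\}\ge r/(1+\epsilon)$.

\textbf{In a phase, after the hand-over:}
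At the hand-over we have $|S|=k$, and Claim~\ref{cl:cert} gives $\sep(F)\ge\theta\ge\sigma$. Each anchor is within distance $\lambda$ of its point of $F$. With Claim~\ref{cl:inv}(c) and $2\lambda<3\mu$, this yields $\sep(S)\ge\sigma-2\lambda\ge4\mu/\epsilon$. The partition of $X$ has at most $k+2g$ parts, each of diameter at most $2\mu$. So Lemma~\ref{lem:spread} applies with $\delta=2\mu$ and $m_0=2g$. From then on, \eqref{eq:mu} gives
\[\cl(S,V)\le\cl(S,X)+a\le(1+\epsilon)D+D/\rho\le(1+\epsilon)\rho^2D.\]

\subsubsection{Recourse Analysis}

\begin{claim}\label{cl:phase}
Starting from its initial anchors, a phase with parameter $g$ performs $O(gL)$ repair steps and makes $O(gL)$ changes to $S$.
\end{claim}
\begin{proof}
The phase starts with at most $5g$ slots and $6g$ pending points. It processes fewer than $g$ events, each of which creates $O(1)$ pending points and empty slots. Settling a point empties at most one slot and moves at most one anchor. In total, then, $O(g)$ points are settled, $O(g)$ anchors are moved or removed, and slots are created or emptied $O(g)$ times.

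A swap multiplies a label in $[\mu,7\mu/\epsilon)$ by more than $1+\epsilon$. A slot thus hosts $O(L)$ swaps before it is emptied again. Finally, $\Spread$ makes $O(gL)$ changes by Lemma~\ref{lem:spread}.
\end{proof}

Every phase except the last one of the round is ended by at least $g$ events, and different phases count different events. The parameters of all phases therefore sum to at most $E+2k$. In default mode, each change to $C$ or $M$ causes $O(1)$ changes to $S$. By Claim~\ref{cl:cover}, the set $C$ changes $O(k+E)$ times in the round.

It remains to pay for switching modes. The start of the round costs at most $2k$. For the other switches, let $\Psi:=|S\oplus C|+\big||C|-k\big|$. The initial anchors $A$ of a phase satisfy $|A\oplus C|\le6g$, so the phase starts with $\Psi\le7g$. Each change to $S$ or $C$ increases $\Psi$ by at most $2$. Any default output $S'$ satisfies $|S'\oplus C|\le k-|C|$. Consequently:
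\begin{itemize}
\item going from a phase to default mode costs at most $\Psi$;
\item going from a phase to a phase with parameter $g'$ costs at most $\Psi+6g'$;
\item going from default mode to a phase with parameter $g'$ costs at most $6g'$ plus twice the number of changes to $C$ in that update, because $|C|$ passes $k$ in that update.
\end{itemize}
By Claim~\ref{cl:phase}, all these costs sum to $O((k+E)L)$.

\subsubsection{Update Time Analysis}

An event or an application of a cover rule changes the ownership status of $O(1)$ points. A rule can become applicable only at such a point. We queue these points and test each of them in $O(k)$ time, so maintaining $C$ takes $O((k+E)k)$ time in the round.

For each of the at most $9k$ points of $U\cup W\cup M$, we store its distances to $S$ and to $W$ in two balanced search trees. Building them takes $O(k^2\log k)$ time per round. Each event or change to $S$ then takes $O(k\log k)$ time. The same time suffices to find a candidate of maximum gain, a guard, a farthest point, a closest pair, or the partition used in the hand-over.

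To start a phase, we temporarily delete the at most $2g$ points of $W\setminus F_0$ from the trees for $W$. We then find and temporarily delete the $2g$ closest pairs one by one. This takes $O(gk\log k)$ time. The total for the round is $O((k+E)L\cdot k\log k)$, which completes the proof of Lemma~\ref{lem:round}.

\section{The Lower Bound (Theorem~\ref{thm:lower})}\label{sec:lower}

In case (I), let $R:=(1+\sqrt{17})/4$, so that $2R^2=R+2$. In case (II), let $R:=(1+\sqrt5)/2$, so that $2R^2=2R+2$. In both cases $\alpha<2R$. We say that the algorithm \emph{succeeds} at a given time if its guarantee holds at that time.

\subsection{The Hard Instance}

Let $p:=k-1$ and $N:=\lfloor n/(2p)\rfloor$. The ground space is the shortest-path metric of the following weighted graph.

\textbf{The base:}
Let $X$ be the union of disjoint cliques $X_1,\dots,X_p$, each with $N$ vertices and edges of length $2$. A hub $v_0$ is joined to all of $X$ by edges of length $R$, and to two more vertices $z_1,z_2$ by edges of length $10$.

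\textbf{The grids:}
For each $\tau=1,\dots,N$, choose a \emph{hidden point} $x^\tau\in X$ independently and uniformly, and add a fresh copy of the following grid.
\begin{itemize}
\item There is a \emph{cell} $y_{j,\ell}$ for all $1\le j\le p$ and $1\le\ell\le p-2$.
\item Each row $j$ has a hub $u_j$, joined by edges of length $1$ to its cells and to $X_j\setminus\{x^\tau\}$.
\item Each column $\ell$ has a hub $v_\ell$, joined by edges of length $R$ to its cells.
\item In case (I) only, $u_\ell$ and $v_\ell$ are joined by an edge of length $1$ for all $1\le\ell\le p-2$.
\end{itemize}

\textbf{The updates:}
We insert $X$ and then run one \emph{block} for each $\tau$. The block inserts grid $\tau$, which produces the \emph{low state}. The \emph{high state} is obtained from it by deleting $u_{p-1},u_p$ and inserting $v_0,z_1,z_2$. The block goes to the high state and back $p^2$ times, and then deletes the grid. In case (II), we omit all updates of hubs, so the hubs exist only in the ground space. There are $\Theta(Np^2)$ updates, at most $n$ points are present at any time, and $\Delta=O(1)$.

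\subsection{Analysis of the Instance}

Two points of $X$ are at distance $2$ if they are in the same clique, and $2R$ otherwise. No path through a grid is shorter, so a shortest path needs to use only the grids of its endpoints. Since $N\ge3$, a hidden point in the interior of such a path can be replaced by another point of its clique. Hiding $x^\tau$ therefore affects \emph{only} the distances between $x^\tau$ and grid $\tau$.

\begin{claim}\label{cl:lowstate}
If the algorithm succeeds in a low state of block $\tau$, then $S$ meets the clique that contains $x^\tau$.
\end{claim}
\begin{proof}
The $k$ centers $u_1,\dots,u_p,x^\tau$ have cost $1$, so $d(x^\tau,S)<2R$. The other cliques are at distance $2R$ from $x^\tau$. The input points of the grid are at distance at least $3>2R$ from it in case (I), and at least $4>2R$ in case (II).
\end{proof}

\begin{claim}\label{cl:highstate}
If the algorithm succeeds in a high state, then $|S\cap X|\le1$.
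\end{claim}
\begin{proof}
The $k$ centers $v_0,\dots,v_{p-2},z_1,z_2$ have cost $R$, so $\cl(S,V)<2R^2$. Hence $S$ contains $z_1$ and $z_2$, and at most $p-1$ other points.

Let $\mathrm{Row}_j$ consist of $X_j$, the cells of row $j$, the hub $u_j$ and, if $j\le p-2$, the hub $v_j$. Let $\mathrm{Col}_\ell$ consist of the cells of column $\ell$ and the hubs $u_\ell,v_\ell$. We check that every point of $V$ closer than $2R^2$ to $y_{j,\ell}$ lies in $\mathrm{Row}_j\cup\mathrm{Col}_\ell$.

In case (I), a path from $y_{j,\ell}$ reaches $u_j$ at length $1$, the hub $v_\ell$ at length $R$, the other neighbors of $u_j$ at length $2$, the hub $u_\ell$ at length $R+1$, and the other cells of column $\ell$ at length $2R$. Any other point of $V$ requires length at least $\min\{R+2,\,2R+1,\,4\}=2R^2$. In case (II), the other cliques and the cells outside row $j$ and column $\ell$ are all at distance $2R+2=2R^2$.

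The $p$ sets $\mathrm{Row}_j$ are disjoint, so $S$ misses one of them. To cover the cells of that row, $S$ must meet all $p-2$ sets $\mathrm{Col}_\ell$. These sets are disjoint from each other and from $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q:=\lfloor|X|/10\rfloor$, and let $e_\tau$ be the probability that the algorithm makes more than $Q$ distance queries in block $\tau$.

Fix $\tau$. The \emph{clean run} is the execution with the same random bits on the instance in which grid $\tau$ hides no point. It is independent of $x^\tau$. Let $B$ be the set of points of $X$ whose distance to a point of grid $\tau$ is asked in the first $Q$ queries of the clean run in block $\tau$. Then $x^\tau\in B$ has probability at most $1/10$, even when conditioned on the clean run. If $x^\tau\notin B$, the real and clean runs agree until the block ends or attempts its $(Q+1)$-st query.

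Fix one of the $p^2$ passages from the low state to the high state in the block. Let $G$ be the event that the clean run reaches this low state with at most $Q$ queries in the block, and that its output there meets at most $p/2$ cliques. Given $G$, with probability at least $1/2-1/10$ the point $x^\tau$ lies outside $B$ and in a clique that the output misses. The real run then fails, by Claim~\ref{cl:lowstate}. Thus $\Pr[G]\le(1/10)/(4/10)=1/4$.

With probability at least $1-e_\tau-1/10-1/4-1/10=0.55-e_\tau$, all of the following hold: the real run makes at most $Q$ queries in the block, $x^\tau\notin B$, the event $G$ does not occur, and the real run succeeds in the high state. In this case $|S\cap X|$ drops from more than $p/2$ to at most $1$ during the passage, by Claim~\ref{cl:highstate}.

If the average of the $e_\tau$ is at least $1/4$, then the expected number of queries is at least $NQ/4$, which is $\Omega(n/k^2)$ per update. Otherwise the expected total recourse is at least $0.3\,Np^2(p/2-1)$, which is $\Omega(k)$ per update. In either case, the bound holds for some fixed choice of the hidden points.
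\end{proof}

\section*{Conclusions and Future Work}

Ratio $2+\epsilon$ is compatible with $\tilde O(k)$ update time and with constant recourse, but not with both. We have not determined the best ratio under both requirements. It lies between $2.56$ and $3.51$, and between $3.23$ and $3.51$ when the optimum may use the ground space. Closing these gaps is open, as is obtaining Theorem~\ref{thm:main} with worst-case bounds.

\appendix
\section{State-of-the-Art for Dynamic $k$-Center}\label{app:table}

\begin{table}[h]
\centering\small
\caption{Fully dynamic $k$-center in general metrics, for constant $\epsilon>0$.}
\label{tab:summary}
\medskip
\begin{tabular}{@{}llllll@{}}
\toprule
Reference & Ratio & Update time & Recourse & Bounds & Adversary\\
\midrule
\cite{BEF23} & $2+\epsilon$ & $\tilde O(k)$ & $O(k)$ & exp.\ amortized & oblivious\\
\cite{LHG24} & $O(1)$ & $\mathrm{poly}(n)$ & $4$ & worst-case & deterministic\\
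\cite{FS25} & $50$ & $\mathrm{poly}(n)$ & $2$ & worst-case & deterministic\\
\cite{BCG24} & $O(\log n\log k)$ & $\tilde O(k)$ & $\tilde O(1)$ & amortized & adaptive\\
\cite{BCFLP25} & $8$ & $\tilde O(n)$ & $4$ & exp.\ worst-case & oblivious\\
\cite{BCFLP25} & $20$ & $\tilde O(k)$ & $8+\epsilon$ & exp.\ amortized & oblivious\\
\cite{GS26} & $O(1)$ & $\tilde O(k)$ & $O(1)$ & worst-case & adaptive\\
\midrule
Theorem~\ref{thm:spread} & $2+\epsilon$ & $\tilde O(n)$ & $O(1)$ & amortized & deterministic\\
Theorem~\ref{thm:main} & $3.51$ & $\tilde O(k)$ & $O(1)$ & exp.\ amortized & oblivious\\
Theorem~\ref{thm:lower} & $\le2.56$ & \multicolumn{2}{l}{$\Omega(n/k^2)$ time or $\Omega(k)$ recourse} & exp.\ amortized & oblivious\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
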